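# A short proof of the null distribution of the generalized likelihood ratio test for non-stationary time series regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou [*Bernoulli* **20** (2014) 78–108] used a strong Gaussian approximation to find the null distribution of the generalized likelihood ratio test (GLRT) in time-varying coefficient models with locally stationary regressors and errors. We give a short, self-contained proof based on Burkholder's inequality and Lyapunov's central limit theorem. One variance bound for quadratic forms is used twice: first to replace the random local linear weights by deterministic ones, and then to reduce the statistic to a sum of independent variables. The proof needs four moments of the regressors instead of 32 and allows a wider range of bandwidths. It also corrects two normalizing constants in the original statement.

## 1. Introduction

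A natural way to check a regression specification is to compare its residual sum of squares with that of a nonparametric fit. We study this comparison in the time-varying coefficient model

$$
y_i=\mathbf x_i^\top\beta(t_i)+\varepsilon_i,\qquad t_i=i/n,\quad i=1,\dots,n,
$$

where the regressors $\mathbf x_i\in\mathbb R^p$ and the errors $\varepsilon_i$ are non-stationary time series which may depend on each other. The null hypothesis is $H_0:\beta(\cdot)=\beta_0(\cdot)$ for a given function $\beta_0$.

For independent samples, Fan, Zhang and Zhang [4] proved that the resulting test, the GLRT, has a null limit free of nuisance parameters. This is the Wilks phenomenon. The main theorem of Zhou [13, Theorem 1] gives the limit for locally stationary series and shows that the phenomenon then fails. Its proof takes nine lemmas. It imports moment bounds for inverse design matrices from Zhou and Wu [16] and removes the randomness of the design in three separate steps. It then passes to a Gaussian quadratic form through the strong approximation theorem of Wu and Zhou [10].

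We know of no other proof of that theorem, although several results are close to it. Chen and Hong [2] treat related tests for stationary mixing data. Zhang and Wu [12] allow non-stationarity, but their statistic is an integrated squared error of the estimate. Limit theorems for quadratic forms with deterministic weights are given by Lee and Subba Rao [5] under strong mixing, and by Zhou [14] for smooth weights and more than eight moments.

In this paper we prove the theorem without Gaussian approximation and without moments of inverse matrices. The argument rests on one fact: the variance of a quadratic form in a weakly dependent series is at most a constant times the sum of its squared coefficients. On a single event determined by the regressors, the coefficients of the GLRT are close to those of a kernel matrix. Applied conditionally on the regressors, the variance bound disposes of the whole difference at once. Applied again, it lets us delete the coefficients near the diagonal and those linking different blocks of time. What remains is a sum of independent variables.

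The individual devices are known. The variance bound comes from the Efron–Stein argument [3]; see Liu and Wu [6] for coupling bounds of this kind and Yaskov [11] for related inequalities. Approximation by an $m$-dependent series followed by blocking was used for spectral density estimates by Shao and Wu [7, Theorem 3.1], and the moment condition for those estimates was lowered to four in [6]. Conditioning on the regressors is used for a linear bias term in [13, Lemma 1]. The arXiv source of that paper also contains the commented-out beginning of such a calculation for a quadratic term. Our contribution is to combine these devices into a direct proof.

Section 2 defines the statistic and the time series model. Section 3 states the theorem and explains the two corrections. Section 4 contains the proof.

## 2. Preliminaries

### 2.1. The GLRT statistic

Let $b=b_n$ be the bandwidth, and put $N=nb$ and $u_{ij}=(j-i)/N$. The kernel $K$ is a symmetric probability density which vanishes outside $[-1,1]$ and is $\mathcal C^1$ on $[-1,1]$. It may jump at $\pm1$.

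The local linear estimate $\hat\beta(t_i)$ is the component $\theta_0$ of a minimizer of $\sum_j\{y_j-\mathbf x_j^\top(\theta_0+u_{ij}\theta_1)\}^2K(u_{ij})$. With the $p\times 2p$ matrix $J(u)=(I_p,uI_p)$, define

$$
S_i=\frac1N\sum_{j=1}^nK(u_{ij})J(u_{ij})^\top\mathbf x_j\mathbf x_j^\top J(u_{ij}),\qquad
W_{ij}=\frac1NK(u_{ij})J(0)S_i^{-1}J(u_{ij})^\top .
$$

Whenever $S_i$ is invertible,

$$
\hat\beta(t_i)=\sum_jW_{ij}\mathbf x_jy_j,\qquad \sum_jW_{ij}\mathbf x_j\mathbf x_j^\top J(u_{ij})=J(0). \tag{1}
$$

Let $\mathrm{RSS}_0=\sum_i\{y_i-\mathbf x_i^\top\beta_0(t_i)\}^2$ and $\mathrm{RSS}_a=\sum_i\{y_i-\mathbf x_i^\top\hat\beta(t_i)\}^2$. The GLRT statistic is

$$
\lambda_n=\frac n2\log\frac{\mathrm{RSS}_0}{\mathrm{RSS}_a}.
$$

### 2.2. Locally stationary time series models

We use the model of [13], which follows Zhou and Wu [15]. Let $(\epsilon_i)_{i\in\mathbb Z}$ and $(\xi_i)_{i\in\mathbb Z}$ be independent i.i.d. sequences, and set $\zeta_i=(\epsilon_i,\xi_i)$. Denote the histories of $\epsilon$, $\xi$ and $\zeta$ up to time $i$ by $\mathcal F_i$, $\mathcal G_i$ and $\mathcal R_i$. The data are generated by measurable filters:

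$$
\mathbf x_i=G(t_i,\mathcal F_i),\qquad \varepsilon_i=V(t_i,\mathcal F_i)H(t_i,\mathcal G_i).
$$

For every $t\in[0,1]$, $V(t,\mathcal F_0)$ is square integrable and $H(t,\mathcal G_0)$ has mean 0 and variance 1. Put $U=GVH$ and $U_i=U(t_i,\mathcal R_i)=\mathbf x_i\varepsilon_i$.

Write $|\cdot|$ for the Euclidean norm of a vector or matrix, and $\|X\|_q=(\mathbb E|X|^q)^{1/q}$. If $X$ is a function of the innovations, let $X^{(k)}$ be its value when $\zeta_k$ is replaced by an independent copy. The dependence measures of Wu [8] for a filter $L$ are

$$
\delta_q(L,r)=\sup_t\|L(t,\mathcal R_r)-L(t,\mathcal R_r)^{(0)}\|_q,\qquad \Theta_q(L)=\sum_{r\ge0}\delta_q(L,r).
$$

Note that $\delta_q(L,r)=0$ for $r<0$.

## 3. Asymptotic results

Write $L\in\mathcal U^q$ if $\|L(t,\mathcal R_0)\|_q<\infty$ for every $t$. Write $L\in\mathrm{Lip}_2$ if $\|L(s,\mathcal R_0)-L(t,\mathcal R_0)\|_2\le C|s-t|$ for all $s,t$. Condition (A) consists of the following assumptions.

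- **(A1)** The eigenvalues of $M(t)=\mathbb E[G(t,\mathcal F_0)G(t,\mathcal F_0)^\top]$ have a positive lower bound on $[0,1]$.
- **(A2)** $G\in\mathcal U^4\cap\mathrm{Lip}_2$.
- **(A3)** $U\in\mathcal U^4\cap\mathrm{Lip}_2$.
- **(A4)** $\Theta_4(G)<\infty$.
- **(A5)** $\Theta_4(V)+\Theta_4(H)<\infty$.
- **(A6)** $\delta_4(U,r)=O(\rho^r)$ for some $\rho\in(0,1)$.
- **(A7)** The eigenvalues of $\Lambda(t)=\sum_{h\in\mathbb Z}\operatorname{cov}\{U(t,\mathcal R_0),U(t,\mathcal R_h)\}$ have a positive lower bound on $[0,1]$.
- **(A8)** $\beta\in\mathcal C^2[0,1]$.

Each assumption is implied by the one with the same label in [13]. That paper also requires $M\in\mathcal C^2$, uses order 32 in (A2) and (A4), and imposes the rate $O(r^{-2})$ in (A5). By (A1) and (A2), the functions $M$, $M^{-1}$ and $M^{-1/2}$ are bounded and Lipschitz.

### 3.1. The null distribution

Let $\tilde K=K*K-2K$, $\mu_2=\int u^2K(u)\,du$ and $\Gamma=M^{-1/2}\Lambda M^{-1/2}$. The matrix $\Gamma$ has the same eigenvalues as the matrix $\Lambda^{1/2}M^{-1}\Lambda^{1/2}$ used in [13]. Define

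$$
d_n=\frac{\tilde K(0)}{b}\int_0^1\operatorname{tr}\Gamma(t)\,dt,\qquad
B_n=\frac{nb^4\mu_2^2}{4}\int_0^1\beta''(t)^\top M(t)\beta''(t)\,dt,
$$

$$
\sigma^2=2\int_{\mathbb R}\tilde K^2(u)\,du\int_0^1\operatorname{tr}[\Gamma(t)^2]\,dt,
$$

$$
\mathcal V_n=\frac1n\sum_{i=1}^n\mathbb E\varepsilon_i^2,\qquad
\mathcal V=\int_0^1\mathbb E[V(t,\mathcal F_0)^2]\,dt .
$$

Since $\int\tilde K=-1$, (A7) gives $\sigma^2>0$.

**Theorem 1.** *Suppose that condition (A) holds, $nb^{9/2}=O(1)$ and $nb^3\to\infty$. Under $H_0$,*

$$
\sqrt b\,(2\mathcal V_n\lambda_n+d_n+B_n)\Rightarrow N(0,\sigma^2). \tag{2}
$$

*In particular, when the Riemann sum $\mathcal V_n$ equals $\mathcal V+o(\sqrt b)$,*

$$
\sqrt b\,\Big(2\lambda_n+\frac{d_n+B_n}{\mathcal V}\Big)\Rightarrow N(0,\sigma^2/\mathcal V^2). \tag{3}
$$

Theorem 1 of [13] is stated in the form (3), under the stronger bandwidth condition $nb^4/(\log n)^6\to\infty$. Its statement needs two corrections, which the following examples explain.

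**Example 1 (The factor 2).** The leading factor 2 in $\sigma^2$ is missing in [13]. To see that it belongs there, take $p=1$, $\mathbf x_i=1$ and i.i.d. standard normal errors. The leading term of the statistic is then $N^{-1}\sum_{i,j}\tilde K(u_{ij})\varepsilon_i\varepsilon_j$. Its variance is $2N^{-2}\sum_{i,j}\tilde K^2(u_{ij})\sim2b^{-1}\int\tilde K^2$. This agrees with [4, Theorem 5].

**Example 2 (The Riemann sum).** The proof of [13, Lemma 8] takes $\mathcal V_n=\mathcal V+O(1/n)$ for granted. This is true if $\mathbb E[V(t,\mathcal F_0)^2]$ has bounded variation. It follows from (A3) if the model has an intercept, because $VH$ is then a coordinate of $U$. It does not follow from the stated conditions in general.

Indeed, let $\mathbf x_i=\epsilon_i$ be Bernoulli$(1/2)$, let $H(t,\mathcal G_i)=\xi_i$ be standard normal, and put $V(t,\mathcal F_i)=1+(1-\epsilon_i)\mathbf 1\{t\in\mathbb Q\}$. Take $\beta=0$ and the uniform kernel. Then $U_i=\epsilon_i\xi_i$ and all conditions of [13] hold, but $\mathcal V_n=5/2$ and $\mathcal V=1$. By (2), $2b\lambda_n\to1/5$ in probability, whereas (3) would give the limit $1/2$. Thus (2) is the correct statement under condition (A) alone.

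## 4. Proofs

Throughout, the assumptions of Theorem 1 hold and $n$ is large. The letter $C$ denotes finite non-random constants which do not depend on $n$ or on the indices. Sums over observations run over $1,\dots,n$.

By (1), $\hat\beta(t_i)-\beta(t_i)=c_i+\sum_jW_{ij}U_j$, where

$$
c_i=\sum_jW_{ij}\mathbf x_j\mathbf x_j^\top\{\beta(t_j)-\beta(t_i)-(t_j-t_i)\beta'(t_i)\}.
$$

Expanding the squares under $H_0$ gives

$$
\mathrm{RSS}_a-\mathrm{RSS}_0=\sum_{i,j}U_i^\top A_{ij}U_j+2\sum_ie_i^\top U_i+\sum_i(\mathbf x_i^\top c_i)^2, \tag{4}
$$

where

$$
A_{ij}=\sum_kW_{ki}^\top\mathbf x_k\mathbf x_k^\top W_{kj}-2W_{ij},\qquad
e_i=\sum_kW_{ki}^\top\mathbf x_k\mathbf x_k^\top c_k-c_i .
$$

The coefficients $A_{ij}$, $c_i$ and $e_i$ depend on the regressors only. Lemma 1 supplies the moment inequalities; its first two parts are standard [8, 9]. Lemmas 2 and 3 reduce (4) to a quadratic form with deterministic coefficients, and Lemma 4 finds the limit of that form.

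We use Burkholder's inequality [1] in the following form. For martingale differences $D_i$ in a fixed Euclidean space and $q\in\{2,4\}$,

$$
\Big\|\max_k\Big|\sum_{i\le k}D_i\Big|\Big\|_q^2\le C\sum_i\|D_i\|_q^2. \tag{5}
$$

**Lemma 1.** *Let $X_i=L(t_i,\mathcal R_i)$ for a vector-valued filter $L$ with mean zero. Write $\delta_q(r)=\delta_q(L,r)$ and $\Theta_q=\Theta_q(L)$. For real numbers $\alpha_i,\alpha_{ij}$ and $q\in\{2,4\}$, the following hold whenever the right-hand sides are finite.*

*(i)* $\big\|\max_k|\sum_{i\le k}\alpha_iX_i|\big\|_q\le C\Theta_q(\sum_i\alpha_i^2)^{1/2}$.

*(ii)* $|\mathbb EX_iX_j^\top|\le\sum_{r\ge0}\delta_2(r)\delta_2(r+|i-j|)$, *and hence* $\sum_j|\mathbb EX_iX_j^\top|\le\Theta_2^2$.

*(iii)* $\operatorname{Var}(\sum_{i,j}\alpha_{ij}X_i^\top X_j)\le C\Theta_4^4\sum_{i,j}\alpha_{ij}^2$.

*Proof.* Let $\mathcal P_k=\mathbb E(\cdot\mid\mathcal R_k)-\mathbb E(\cdot\mid\mathcal R_{k-1})$. For an integrable function $F$ of the innovations, $F-\mathbb EF=\sum_{k\in\mathbb Z}\mathcal P_kF$ and $\mathcal P_kF=\mathbb E(F-F^{(k)}\mid\mathcal R_k)$. Thus $\|\mathcal P_kF\|_q\le\|F-F^{(k)}\|_q$. In particular, $X_i=\sum_{r\ge0}\mathcal P_{i-r}X_i$ with $\|\mathcal P_{i-r}X_i\|_q\le\delta_q(r)$.

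For fixed $r$, the variables $\alpha_i\mathcal P_{i-r}X_i$ are martingale differences. Applying (5) and summing over $r$ proves (i). Part (ii) follows from $\mathbb EX_iX_j^\top=\sum_k\mathbb E[\mathcal P_kX_i(\mathcal P_kX_j)^\top]$.

For (iii) we may assume $\alpha_{ij}=\alpha_{ji}$, since symmetrizing does not increase $\sum\alpha_{ij}^2$. Call the quadratic form $F$, and put $w_i^2=\sum_j\alpha_{ij}^2$. Then

$$
F-F^{(k)}=\sum_i(X_i-X_i^{(k)})^\top\sum_j\alpha_{ij}(X_j+X_j^{(k)}).
$$

Hölder's inequality and (i) give $\|F-F^{(k)}\|_2\le C\Theta_4\sum_i\delta_4(i-k)w_i$. By the Cauchy–Schwarz inequality,

$$
\operatorname{Var}F=\sum_{k\in\mathbb Z}\|\mathcal P_kF\|_2^2\le C\Theta_4^3\sum_{k\in\mathbb Z}\sum_i\delta_4(i-k)w_i^2=C\Theta_4^4\sum_iw_i^2 .\qquad\square
$$

We record some consequences for the filters, all evaluated at $(t,\mathcal R_0)$. The expansion in the proof shows that $\|L-\mathbb EL\|_4\le\Theta_4(L)$. So $G$, $H$, $U$ and $V-\mathbb EV$ are bounded in $\mathcal L^4$ uniformly in $t$. The same holds for $GV$ and $V$, because $\|G\|_2$ is bounded below by (A1) and

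$$
\|GV\|_4=\|U\|_4/\|H\|_4\le\|U\|_4,\qquad
|\mathbb EV|\,\|G\|_2\le\|GV\|_2+\|G\|_4\|V-\mathbb EV\|_4 .
$$

Independence of $V$ and $H$ now gives $\Theta_4(VH)<\infty$. By Hölder's inequality,

$$
\Theta_2(GG^\top)+\Theta_2(V^2H^2)<\infty. \tag{6}
$$

Put $\eta=b+N^{-1/4}$. Since $b\to0$ and $nb^3\to\infty$, we have $\eta=o(\sqrt b)$ and $N\eta/\sqrt n\to\infty$. By (6) and Lemma 1(i), the $\mathcal F_n$-measurable event

$$
\Omega_n=\Big\{\max_{k\le n}\Big|\sum_{j\le k}\{\mathbf x_j\mathbf x_j^\top-M(t_j)\}\Big|\le N\eta\Big\}
$$

has probability tending to one. Call an index $i$ *interior* if $2N\le i\le n-2N$. The next lemma is deterministic.

**Lemma 2.** *On $\Omega_n$, every $S_i$ is invertible, $A_{ij}=0$ for $|i-j|>2N$, and*

$$
\sum_{j:|j-i|\le N}|\mathbf x_j|^2\le CN,\qquad |A_{ij}|\le C/N,\qquad |c_i|+|e_i|\le Cb^2. \tag{7}
$$

*Moreover, for interior $i$ and all $j$, with uniform non-random error bounds,*

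$$
NA_{ij}=\tilde K(u_{ij})M(t_i)^{-1}+O(\eta),\qquad c_i=\tfrac12b^2\mu_2\beta''(t_i)+o(b^2). \tag{8}
$$

*Proof.* Let $\phi$ vanish outside $[-1,1]$ and have total variation at most $C$ on $\mathbb R$. Then, uniformly in $i$ and $\phi$,

$$
\frac1N\sum_k\phi(u_{ik})\mathbf x_k\mathbf x_k^\top=M(t_i)\int_{-i/N}^{(n-i)/N}\phi(u)\,du+O(\eta). \tag{9}
$$

Indeed, summation by parts replaces $\mathbf x_k\mathbf x_k^\top$ by $M(t_k)$ with error $O(\eta)$. Replacing $M(t_k)$ by $M(t_i)$ costs $O(b)$, and replacing the sum by the integral costs $O(1/N)$.

Taking $\phi=\mathbf 1_{[-1,1]}$ gives the first bound in (7). Taking $\phi(u)=u^lK(u)$ for $l=0,1,2$ gives

$$
S_i=\int_{-i/N}^{(n-i)/N}\begin{pmatrix}1&u\\u&u^2\end{pmatrix}K(u)\,du\otimes M(t_i)+O(\eta).
$$

The range of integration contains $[0,1]$ or $[-1,0]$, and the integral over either interval is positive definite. By (A1), $|S_i^{-1}|\le C$, so $|W_{ij}|\le CN^{-1}\mathbf 1\{|i-j|\le N\}$. By (A8), the expression in braces in $c_i$ equals $\frac12b^2u_{ij}^2\beta''(t_i)+o(b^2)$, uniformly for $|i-j|\le N$. These facts give the rest of (7) and the vanishing of $A_{ij}$.

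Now let $i$ be interior and $|k-i|\le N$. The range of integration for $S_k$ contains $[-1,1]$, so $S_k=\operatorname{diag}(1,\mu_2)\otimes M(t_i)+O(\eta)$. Hence

$$
NW_{kj}=K(u_{kj})M(t_i)^{-1}+O(\eta)\qquad\text{for all } j.
$$

Substitute this into $A_{ij}$ and $c_i$, and bound the errors by the first inequality in (7). Then (8) follows from (9), with $\phi(u)=K(u)K(u_{ij}-u)$ for $A_{ij}$ and $\phi(u)=u^2K(u)$ for $c_i$. $\square$

Define the filter $Z=M^{-1/2}U$, whose long-run covariance matrix is $\Gamma$. Put

$$
Z_i=Z(t_i,\mathcal R_i),\qquad a_h=N^{-1}\tilde K(h/N),\qquad Q=\sum_{i,j}a_{i-j}Z_i^\top Z_j .
$$

**Lemma 3.** $\mathrm{RSS}_a-\mathrm{RSS}_0=Q+B_n+o_{\mathbb P}(b^{-1/2})$.

*Proof.* We treat the three terms of (4) in turn. Write $U_i=g_iH_i$, where $g_i=\mathbf x_iV(t_i,\mathcal F_i)$ and $H_i=H(t_i,\mathcal G_i)$. The $g_i$ are $\mathcal F_n$-measurable and bounded in $\mathcal L^4$. The series $(H_i)$ is independent of $\mathcal F_n$. Conditionally on $\mathcal F_n$, Lemma 1 therefore applies to $(H_i)$ with any $\mathcal F_n$-measurable coefficients.

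Let $\Delta_{ij}=\mathbf 1_{\Omega_n}\{A_{ij}-a_{i-j}M(t_i)^{-1/2}M(t_j)^{-1/2}\}$. On $\Omega_n$, the first term of (4) equals $Q+R$, where

$$
R=\sum_{i,j}(g_i^\top\Delta_{ij}g_j)H_iH_j .
$$

Put $\eta_i=\eta$ for interior $i$ and $\eta_i=1$ otherwise, so that $\sum_i\eta_i^2\le\sum_i\eta_i\le Cn\eta$. Lemma 2 and the Lipschitz continuity of $M^{-1/2}$ give $|\Delta_{ij}|\le C\eta_iN^{-1}\mathbf 1\{|i-j|\le2N\}$. By parts (ii) and (iii) of Lemma 1,

$$
\mathbb E|\mathbb E(R\mid\mathcal F_n)|\le\frac CN\sum_{i,j}\eta_i|\mathbb EH_iH_j|\le\frac{C\eta}b,\qquad
\mathbb E\operatorname{Var}(R\mid\mathcal F_n)\le\frac C{N^2}\sum_{|i-j|\le2N}\eta_i^2\le\frac{C\eta}b .
$$

Since $\eta=o(\sqrt b)$, it follows that $R=o_{\mathbb P}(b^{-1/2})$.

For the second term, Lemma 1(i) and (7) give

$$
\mathbb E\Big[\mathbf 1_{\Omega_n}\Big(\sum_ie_i^\top g_iH_i\Big)^2\Big]\le Cnb^4=O(b^{-1/2})=o(b^{-1}).
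$$

By (7) and (8), the third term equals $\frac14b^4\mu_2^2\sum_i\{\mathbf x_i^\top\beta''(t_i)\}^2+o(nb^4)$ on $\Omega_n$; the non-interior indices contribute $O(Nb^4)$. By (6) and Lemma 1(i), the last sum differs from its mean by $O_{\mathbb P}(\sqrt n)$. That mean is $n\int_0^1\beta''^\top M\beta''\,dt+o(n)$. The third term is therefore $B_n+o_{\mathbb P}(nb^4)$, and $nb^4=O(b^{-1/2})$. $\square$

**Lemma 4.** $\sqrt b\,(Q-d_n)\Rightarrow N(0,\sigma^2)$.

*Proof.* Since $K$ is bounded and has bounded variation, $K*K$ is Lipschitz. So $\tilde K$ is even, vanishes outside $[-2,2]$, has bounded variation, and satisfies $|\tilde K(u)-\tilde K(0)|\le C|u|$. Consequently,

$$
|a_h|\le C/N,\qquad \sum_{h\in\mathbb Z}|a_{h+1}-a_h|\le C/N,\qquad |a_h-a_0|\le C|h|/N^2. \tag{10}
$$

*Step 1: finite memory.* Let $m=\lceil(\log n)^2\rceil$ and $Y_i=\mathbb E(Z_i\mid\zeta_{i-m+1},\dots,\zeta_i)$. Add the earlier innovations to the conditioning one at a time. Adding $\zeta_{i-r}$ changes the conditional expectation by at most $\delta_4(Z,r)$ in $\mathcal L^4$. Hence $\|Z_i-Y_i\|_4\le C\rho^m$, and

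$$
Q'=\sum_{i,j}a_{i-j}Y_i^\top Y_j\qquad\text{satisfies}\qquad\|Q-Q'\|_2\le Cn\rho^m\to0 .
$$

It suffices to treat $Q'$. By Jensen's inequality, the dependence measures of $(Y_i)$ are at most those of $Z$. So Lemma 1 applies to $(Y_i)$ uniformly in $n$. In particular, $\Sigma_{ik}=\mathbb EY_iY_k^\top$ satisfies $|\Sigma_{ik}|\le C\rho^{|i-k|}$. It vanishes for $|i-k|\ge m$.

Let $\Psi_h(t)=\mathbb E[Z(t,\mathcal R_0)Z(t,\mathcal R_h)^\top]$. By Lemma 1(ii) with $t$ held fixed, $|\Psi_h(t)|\le C\rho^{|h|}$. Together with (A3), this gives $|\Psi_h(s)-\Psi_h(t)|\le C\min(|s-t|,\rho^{|h|})$. Thus $\Gamma=\sum_h\Psi_h$ is Hölder continuous of order $1/2$. Also by (A3), $\Sigma_{i,i+h}=\Psi_h(t_i)+O(m/n)$ for $|h|<m$. The matrices $\Gamma_i=\sum_k\Sigma_{ik}$ are therefore bounded, and

$$
\Gamma_i=\Gamma(t_i)+O(m^2/n)\qquad\text{for } m\le i\le n-m. \tag{11}
$$

*Step 2: mean and variance.* By (10), (11) and the Hölder continuity of $\Gamma$,

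$$
\mathbb EQ'=\sum_{i,k}a_{i-k}\operatorname{tr}\Sigma_{ik}=a_0\sum_i\operatorname{tr}\Gamma_i+O(n/N^2)=d_n+O(\sqrt n/N)=d_n+o(1).
$$

Expand $\operatorname{Var}Q'$ into products of covariances and fourth cumulants of coordinates of the $Y_i$. The cumulants are bounded, and they vanish when the four ordered time indices have a gap of at least $m$. So only $O(nm^3)$ of them are nonzero. With $\Pi_{ij}=\sum_k\Sigma_{ik}a_{k-j}$, we obtain

$$
\operatorname{Var}Q'=2\sum_{i,j}\operatorname{tr}(\Pi_{ij}\Pi_{ji})+O(nm^3/N^2).
$$

By (10), $|\Pi_{ij}|\le C/N$ and

$$
\sum_j|\Pi_{ij}-a_{i-j}\Gamma_i|\le\sum_k|\Sigma_{ik}|\sum_j|a_{k-j}-a_{i-j}|\le\frac CN\sum_k\rho^{|i-k|}|i-k|\le\frac CN .
$$

Replacing $\Pi_{ij}$ by $a_{i-j}\Gamma_i$ therefore costs $O(n/N^2)$. Since $nm^3/N^2=o(1/b)$,

$$
\operatorname{Var}Q'=2\sum_i\sum_ja_{i-j}^2\operatorname{tr}(\Gamma_i\Gamma_j)+o(1/b).
$$

The inner sum is $O(1/N)$ for every $i$. By (11), it equals $N^{-1}\{\operatorname{tr}[\Gamma(t_i)^2]\int\tilde K^2+o(1)\}$ uniformly for $3N\le i\le n-3N$. Hence $b\operatorname{Var}Q'\to\sigma^2$.

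*Step 3: independent blocks.* Divide $\{1,\dots,n\}$ into consecutive intervals of length $\ell=\lceil n\sqrt b\rceil$, the last possibly shorter. Remove the first $m$ points of each. Call the remaining, possibly empty, sets $I_1,\dots,I_\nu$, where $\nu=O(b^{-1/2})$. Define

$$
Q_s=2\sum_{i\in I_s}Y_i^\top T_i,\qquad T_i=\sum_{j\in I_s,\ j\le i-m}a_{i-j}Y_j\quad(i\in I_s).
$$

The $Q_s$ are functions of disjoint sets of innovations, so they are independent. They have mean zero, because $T_i$ is $\mathcal R_{i-m}$-measurable and $Y_i$ is independent of $\mathcal R_{i-m}$.

Consider the quadratic form $Q'-\sum_sQ_s$. A pair $(i,j)$ can have a nonzero coefficient only if $|i-j|<m$, or if both indices lie within $2N+m$ of the start of the same interval. There are $O(nm+\nu N^2)$ such pairs, and each coefficient is $O(1/N)$. By Lemma 1(iii),

$$
\operatorname{Var}\Big(Q'-\sum_sQ_s\Big)\le C(nm/N^2+\nu)=o(1/b). \tag{12}
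$$

In particular, $b\sum_s\operatorname{Var}Q_s\to\sigma^2$.

It remains to check Lyapunov's condition. Independence and Lemma 1(i) give $\|Y_i^\top T_i\|_4\le\|Y_i\|_4\|T_i\|_4\le CN^{-1/2}$. Along each residue class modulo $m$, the variables $Y_i^\top T_i$ are martingale differences, and each class has at most $\ell/m$ members in $I_s$. Applying (5) to the $m$ classes yields $\|Q_s\|_4\le C(m\ell/N)^{1/2}$. As $b=O(n^{-2/9})$,

$$
b^2\sum_s\mathbb EQ_s^4\le Cb^2\nu m^2(\ell/N)^2\le Cm^2\sqrt b\to0 .
$$

Lyapunov's theorem gives $\sqrt b\sum_sQ_s\Rightarrow N(0,\sigma^2)$. Together with (12) and $\mathbb EQ'=d_n+o(1)$, this proves the lemma. $\square$

*Proof of Theorem 1.* Let $D=\mathrm{RSS}_0-\mathrm{RSS}_a$. Lemmas 3 and 4 give $\sqrt b\,(D+d_n+B_n)\Rightarrow N(0,\sigma^2)$. Since $d_n+B_n=O(1/b)$, we have $D=O_{\mathbb P}(1/b)$.

By (6) and Lemma 1(i), $\mathrm{RSS}_0/n=\mathcal V_n+O_{\mathbb P}(n^{-1/2})$. The sequence $\mathcal V_n$ is bounded, and it is also bounded away from zero. Indeed, $\mathbb E|U(t,\mathcal R_0)|$ is positive by (A7) and continuous by (A3), while $\mathbb E|U_i|\le\|\mathbf x_i\|_2\|\varepsilon_i\|_2$. Therefore

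$$
2\mathcal V_n\lambda_n=-n\mathcal V_n\log\Big(1-\frac D{\mathrm{RSS}_0}\Big)=D+O_{\mathbb P}\Big(\frac1{\sqrt n\,b}+\frac1{nb^2}\Big)=D+o_{\mathbb P}(1).
$$

This proves (2). If $\mathcal V_n-\mathcal V=o(\sqrt b)$, then $\sqrt b\,(\mathcal V_n-\mathcal V)\lambda_n=o_{\mathbb P}(1)$, and (3) follows. $\square$
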